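\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ip}[2]{{\langle #1, #2 \rangle}}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\ep}{\epsilon}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Qed}{\hfill$\Box$\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{othm}{Theorem}
\renewcommand{\theothm}{\Alph{othm}}

\begin{document}

\title{Gabor bases generated by convex bodies in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K\subseteq\RR^3$ be a convex body and assume that, for some
$\Lambda\subseteq\RR^3\times\RR^3$, the functions
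$$
e^{2\pi i\lambda\cdot x}\,\one_K(x-t),\qquad (t,\lambda)\in\Lambda,
$$
form an orthogonal basis of $L^2(\RR^3)$.
We prove that $K$ is a polytope which tiles space by translations.
No regularity or symmetry is required of $K$ and no structure is required of $\Lambda$.
This settles the Fuglede--Gabor problem for convex bodies in dimension $3$.
Iosevich and Mayeli had excluded smooth symmetric bodies of positive curvature,
and Chung and Lai had excluded non-symmetric polytopes.
It follows that a convex body of dimension at most $3$ generates an orthogonal Gabor basis
exactly when it has an orthogonal basis of exponentials.
\end{abstract}

\section{Introduction}

Let $K\subseteq\RR^d$ be a bounded set of positive measure.
We call $\Lambda\subseteq\RR^d\times\RR^d$ a {\em Gabor spectrum} of $K$ if
$$
\left\{e^{2\pi i\lambda\cdot x}\,\one_K(x-t):\ (t,\lambda)\in\Lambda\right\}
$$
is an orthogonal basis of $L^2(\RR^d)$.
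The standard example is $\Lambda=T\times\Sigma$, where $K+T$ is a tiling and $\Sigma$ is a
{\em Fourier spectrum} of $K$, that is, the frequency set of an orthogonal basis of
exponentials for $L^2(K)$.
Dutkay and Lai \cite{DL}, confirming a case of a conjecture of Liu and Wang \cite{LW},
showed that there are no other examples of product form.
For general $\Lambda$ the translates $K+t$ may overlap, as Gabardo, Lai and Wang \cite{GLW}
found already for the square.
The {\em Fuglede--Gabor problem} \cite{LaM,CL} (see also the questions in \cite{IM}) asks whether
a set with a Gabor spectrum must nevertheless tile and have a Fourier spectrum.

For Fourier spectra of convex bodies the answer is complete.
After the work of Kolountzakis \cite{K00}, Iosevich, Katz and Tao \cite{IKT} and Greenfeld and Lev \cite{GL},
among others, Lev and Matolcsi \cite{LM} proved that only tiles have them.
Much less is known for Gabor spectra.
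Iosevich and Mayeli \cite{IM} excluded smooth symmetric convex bodies of nowhere vanishing
curvature, for $d\not\equiv1\pmod 4$, and Chung and Lai \cite{CL} excluded non-symmetric convex polytopes.
Both proofs rely on asymptotic formulas for the Fourier transform of $K\cap(K+t)$,
and a general convex body has no such formulas.
Even the necessity of central symmetry is left open in \cite{CL,LaM}.

We treat all convex bodies in $\RR^3$. Most of the work goes into the following.

\begin{theorem}\label{th:polytope}
A convex body in $\RR^3$ which has a Gabor spectrum is a centrally symmetric polytope.
\end{theorem}

Its proof gives enough information about the facets to finish the problem.

\begin{theorem}\label{th:tile}
A convex body in $\RR^3$ has a Gabor spectrum if and only if it tiles $\RR^3$ by translations.
\end{theorem}

\begin{corollary}\label{cor}
For a convex body $K\subseteq\RR^d$, $d\le3$, the following are equivalent:
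{\rm (a)} $K$ has a Gabor spectrum, {\rm (b)} $K$ tiles by translations,
{\rm (c)} $K$ has a Fourier spectrum.
\end{corollary}

\begin{remark}
We do not assert that the translates appearing in the basis form a tiling. By \cite{GLW} they need not.
\end{remark}

\begin{remark}
We do not settle the problem for $d\ge4$. The main obstacle is in Lemma \ref{lm:interior}, where
errors of size $o(\ep^2)$ at about $\ep^{-d}$ frequencies must have squares adding up to $o(\ep)$.
\end{remark}

\head{Proof of Corollary \ref{cor}.}
If $K$ has a Gabor spectrum then so does $K\times[0,1]^{3-d}$, which therefore tiles by Theorem \ref{th:tile}.
A generic section of this tiling is a tiling by $K$.
Conversely, a convex tile admits a tiling by some lattice $T$ (Venkov, McMullen \cite{McM}),
and then $T\times T^*$ is a Gabor spectrum, $T^*$ being the dual lattice.
The equivalence of (b) and (c) is the theorem of \cite{LM}.
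\Qed

To prove Theorem \ref{th:polytope} we move one basis function by a small vector $h$ and expand it in the basis.
On average, the squared coefficients are displaced by exactly $h$.
Translates which overlap $K$ turn out to contribute nothing to this displacement, to first order.
Those which only touch $K$ can just account for it, provided that all of $\partial K$ is used for contact.

The displacement identity is a relative of Battle's commutator proof of the Balian--Low theorem \cite{B}.
We use autocorrelation measures and weak tiling as Lev and Matolcsi \cite{LM} do, and the asymptotics
in Lemma \ref{lm:symmetric} are of the kind used in \cite{GL}.
Lemma \ref{lm:strip} is a version, for thin strips, of the fact that the Fourier transform of a piece of
a convex surface decays away from its normals \cite[Lemma 4]{K04}.

\section{Proofs of the main theorems}

\noindent{\em Notation}:
We write $e(x)=e^{2\pi ix}$ and $\ft f(\lambda)=\int f(x)e(-\lambda\cdot x)\,dx$.
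For $z=(t,\lambda)$ we put $f_z(x)=e(\lambda\cdot x)f(x-t)$, and $f^h(x)=f(x-h)$.
The convex body $K\subseteq\RR^3$ has a Gabor spectrum, $|K|=1$ and $0\in\inte K$.
Let $g=\one_K$ and
$$
V(t,\lambda)=\ip{g}{g_z}=\int_{K\cap(K+t)}e(-\lambda\cdot x)\,dx.
$$
Surface measure on $\partial K$ is $\sigma$, and $\nu(x)$ is the outer normal, defined $\sigma$-a.e.
The face with outer normal $\nu$ is $F(\nu)$, and $F(\Theta)=\bigcup_{\nu\in\Theta}F(\nu)$.
The area measure is $S_K(\Theta)=\sigma(F(\Theta))$; its atoms are the normals of the facets
(two-dimensional faces).
The support function is $h_K$ and the width is $w(\nu)=h_K(\nu)+h_K(-\nu)$.
Standard facts on convex bodies can be found in \cite{S}.

\head{The autocorrelation measure.}
Call a positive measure $\mu$ on $\RR^6$ {\em tight} if
\begin{equation}\label{tight}
\int|\ip{f}{g_z}|^2\,d\mu(z)=\|f\|^2\qquad(f\in L^2).
\end{equation}
Tight measures are uniformly translation bounded (take $f=g_z$).
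They are closed under vague limits, because for $f\in C_c^\infty$ the maxima of $|\ip{f}{g_z}|^2$
over the unit cubes of $\RR^6$ are summable \cite[Theorem 12.2.1]{G}.
The Gabor spectra of $K$ are uniformly separated, as $V\ne0$ near $0$.
They therefore form a compact space under local convergence, on which $\RR^6$ acts by translation.
Fix an invariant probability measure on this space.
Averaging \eqref{tight} shows that the random spectrum $\Lambda$ has intensity $1$. Define
$$
\gamma={\mathbb E}\sum_{s\in\Lambda\cap[0,1)^6}\ \sum_{s'\in\Lambda}\delta_{s'-s}.
$$
This measure is tight, positive definite and symmetric under $z\mapsto-z$, and
$V=0$ on $\supp\gamma\setminus\{0\}$.
By the {\em energy} of $f$ on a set we mean the integral of $|\ip{f}{g_z}|^2d\gamma$ over that set.

The Fourier transform $\ft\gamma(\tau,u)$ is a positive translation bounded measure.
For $\chi\in C_c^\infty$ and compactly supported $f\in L^2$,
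\begin{equation}\label{plancherel}
\int\chi(t)|\ft f(\lambda)|^2\,d\gamma=\int\ft\chi(\tau)\ip{f^u}{f}\,d\ft\gamma(\tau,u).
\end{equation}
The averages of $\gamma$ under translations of $\lambda$ by large balls of a subspace $E$ converge vaguely
to a tight measure $\gamma_E$, whose transform is $\ft\gamma$ restricted to $u\in E^\perp$.
In particular $\gamma_{\RR^3}=dm(t)\,d\lambda$ for a positive measure $m$, and tightness means that
\begin{equation}\label{m}
m*g=1\quad\mbox{a.e.}
\end{equation}
Likewise, by dominated convergence on the Fourier side, the image of $\ep^3\gamma$ under
$(t,\lambda)\mapsto(t,\ep\lambda)$ tends vaguely to $dm\,d\xi$ as $\ep\to0$.

Call $k$ {\em admissible}, with constant $N$, if $k=\int g_z\,d\kappa(z)$ for a complex measure of norm at most $N$.
Multiplying by $\psi$, or convolving with a measure $\phi$, multiplies the constant by at most
$\|\ft\psi\|_1$, or $\|\phi\|$.
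By tightness and symmetry, both $\ip{f}{k_z}$ and $\ip{k}{f_z}$ have $L^2(\gamma)$ norm at most $N\|f\|$.
If $k,k'$ are admissible with constant $N$, comparison with $\ip{k*\phi}{(k'*\phi)_z}$ gives
\begin{equation}\label{tail}
\Big(\int_{\lambda\notin\supp\ft\phi-\supp\ft\phi}|\ip{k}{k'_z}|^2d\gamma\Big)^{1/2}
\le N\|k-k*\phi\|+N\|\phi\|\,\|k'-k'*\phi\|.
\end{equation}

\head{Proof of Theorem \ref{th:polytope}.}
For a compact set $\Theta$ of unit vectors let
$$
B(\Theta)=\bigcup_{\nu\in\Theta}\big(F(\nu)-F(-\nu)\big)\subseteq\partial(K-K).
$$
For $t\in B(\Theta)$ the body $K+t$ touches $K$, and does so within $F(\Theta)$.
Everything will be deduced from the next result.

\begin{othm}\label{th:contact}
The body $K$ is centrally symmetric. Moreover, there is a sequence $\ep\to0$ along which the following hold
for all $\theta\in\RR^3$ and all compact $\Theta$, where $f_\ep$ is the indicator of $F(\Theta)+[0,\ep\theta]$.
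\begin{itemize}
\item[(a)] If $\theta\cdot\nu>0$ on $\Theta$, the energy of $f_\ep$ for $t$ outside any given
neighborhood of $B(\Theta)$ is $o(\ep)$.
\item[(b)] If $\theta\cdot\nu<0$ on $\Theta$ and $\delta>0$, the energy of $f_\ep$ for $t$ in
a small enough neighborhood of $B(\Theta)$ is eventually at most $\delta\ep$.
\end{itemize}
\end{othm}

\head{Proof of Theorem \ref{th:contact}.}
We begin with the displacement identity.

\begin{lemma}\label{lm:moment}
For all $h\in\RR^3$ we have $\int t\,|V(t-h,\lambda)|^2\,d\gamma=h$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lm:moment}.}
Note that $|V(t-h,\lambda)|=|\ip{g^h}{g_z}|$. Put
$$
J_1(h)=\int\ip{(x-h)g^h}{g_z}\,\overline{\ip{g^h}{g_z}}\,d\gamma,\qquad
J_2(h)=\int\ip{(x-t)g^h}{g_z}\,\overline{\ip{g^h}{g_z}}\,d\gamma.
$$
Polarizing \eqref{tight} gives $J_1(h)=\int_Kx\,dx$.
Replacing $z$ by $-z$ in $J_2$ and translating $x$ gives $J_2(h)=\overline{J_1(-h)}$.
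Hence $0=J_1-J_2=\int(t-h)|\ip{g^h}{g_z}|^2d\gamma$, while $\int|\ip{g^h}{g_z}|^2d\gamma=1$.
\Qed

Let $u_h=g^h-g$. Then $\|u_h-u_{h'}\|^2\le C|h-h'|$, and
$\ep^{-1}|u_{\ep\theta}|^2dx\to|\theta\cdot\nu|\,d\sigma$ weakly.
On $\supp\gamma\setminus\{0\}$ orthogonality gives $|\ip{u_h}{g_z}|=|V(t-h,\lambda)|$.
The measures
$$
X\mapsto\ep^{-1}\int_{t\in X}|\ip{u_{\ep\theta}}{g_z}|^2\,d\gamma
$$
are locally bounded and equicontinuous in $\theta$, in total variation.
We fix a sequence $\ep\to0$ along which they converge weakly for every $\theta$.
The limits $M_\theta$ live on $K-K$, depend continuously on $\theta$, and satisfy
\begin{equation}\label{M}
\int t\,dM_\theta(t)=\theta,\qquad M_{-\theta}(X)=M_\theta(-X).
\end{equation}
Two lemmas will show that the interior of $K-K$ does not contribute to \eqref{M}, on average.

\begin{lemma}\label{lm:strip}
Let $H\subseteq\RR^2\times\RR$ and $Q\subseteq\RR^2$ be convex bodies.
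Almost every $\xi\in\RR^3$ has the following property.
Let $\xi_n\to\xi$ and $\ep_n\to0$, and let $H_n\to H$ be convex bodies whose lower boundaries are the graphs of $\varphi_n$.
Let $Q_n'\subseteq Q_n$ be convex subsets of the projection of $H_n$, tending to $Q$,
at Hausdorff distance $O(\ep_n)$ from each other. Then
$$
\int_{Q_n\setminus Q_n'}e\big(\ep_n^{-1}\xi_n\cdot(y,\varphi_n(y))\big)\,dy=o(\ep_n).
$$
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lm:strip}.}
Assume $0\in\inte Q$. For $y\in\partial Q$ let $x(y)$ be the lowest point of $H$ over $y$.
For all but countably many $y$, the curve $\partial Q$ has a tangent at $y$ and the normal cone
of $H\cap(Q\times\RR)$ at $x(y)$ has dimension at most $2$.
Choose measurably a unit vector $v(y)$ orthogonal to this cone.
It is orthogonal to all normals of $H$ at $x(y)$, and its horizontal part is tangent to $\partial Q$.
By Fubini's theorem almost every $\xi$ has $\xi_3\ne0$ and $\xi\cdot v(y)\neq0$ for almost every $y$.
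Fix such a $\xi$.

Cut $Q_n\setminus Q'_n$ by rays from $0$ into cells of angle about $N\ep_n$ and area $O(N\ep_n^2)$.
We claim that if cells shrink to a point $y$ as above, then $\ep_n^{-2}$ times the integral over them
is eventually bounded by a number $C(y)$ independent of $N$.
Given this, Fatou's lemma bounds the upper limit of $\ep_n^{-1}$ times the whole integral by
$C\int_{\partial Q}\min(1,C(y)/N)$, and we let $N\to\infty$.

Magnify the cells by $1/\ep_n$. Along a subsequence they tend to a parallelogram $R$ of bounded width,
possibly degenerate, whose long sides are parallel to the tangent at $y$.
Comparing $\varphi_n$ on a disk about $0$ with its tangent planes gives
$|\nabla\varphi_n(y')|\le C+C\,y'\cdot\nabla\varphi_n(y')$.
So where the gradient tends uniformly to infinity, the radial derivative does too.
That derivative is monotone on each ray, so integration by parts along rays shows that the part of
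the magnified cell in any convex set of this kind contributes $o(1)$.

We may thus assume that there are points $x_n$ of the graphs, over the cells, with bounded gradients.
Then $x_n\to x(y)$. Along a subsequence $(H_n-x_n)/\ep_n$ tends locally to a closed convex set $H_\infty$,
which has interior points and lies above a non-vertical plane.
Its normals are normals of $H$ at $x(y)$, so $H_\infty$ is invariant under translation along $v(y)$.
Its projection $U$ is therefore a strip, half-plane or plane parallel to the long sides of $R$.
Inside $U$ the rescaled $\varphi_n$ converge to the lower boundary of $H_\infty$. The limiting phase is
affine in the long direction, with slope at least $|\xi\cdot v(y)|$ in modulus.
So $R\cap U$ contributes $O(1/|\xi\cdot v(y)|)$.
On compact sets disjoint from $\overline U$ the rescaled $\varphi_n$ tend to $+\infty$.
By convexity so do the lengths of their gradients, and this part contributes $o(1)$.
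\Qed

\begin{lemma}\label{lm:interior}
If $\theta$ ranges over a ball centered at $0$, then
$\int\int_{\inte(K-K)}\theta\cdot t\,dM_\theta(t)\,d\theta=0$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lm:interior}.}
Rescaling $\ep$, we take the unit ball. Let $T\subseteq\inte(K-K)\setminus\{0\}$ be compact.
For $z\in\supp\gamma$ with $t\in T$ write $W(h)=V(t-h,\lambda)$, so that $W(0)=0$.
It is enough to prove that
\begin{equation}\label{goal}
\int_{t\in T}\Big|\int_{|\theta|\le1}\theta\cdot t\ |W(\ep\theta)|^2\,d\theta\Big|\,d\gamma=o(\ep).
\end{equation}
Put $\xi=\ep\lambda$. By \eqref{tail}, with a mollifier at scale $\ep/A$, the range $|\xi|>A$ contributes $O(\ep/A)$.
Assume from now on that $|\xi|\le A$.

Choose coordinates with $t$ pointing vertically up, and write $h=(h',h_3)$ and
$K=\{(y,x_3):\alpha(y)\le x_3\le\beta(y)\}$.
Let $P(h)$ be the projection of $K(h)=K\cap(K+t-h)$.
The inradius of $K(0)$ is bounded below, so $P(h)$ is within $O(|h|)$ of $P(0)$.
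Let $P_r$ be the set of points of $P(0)$ at distance at least $C_1r$ from its boundary.
Within distance $r$ of $P_r$ the slopes of $\alpha$ and $\beta$ are $O(1/(C_1r))$.
Hence, if $C_1=C_1(T)$ is large, $r$ is small and $|h|\le r$, then $P_r\subseteq P(h)$ and over $P_r$
the body $K(h)$ is given by
\begin{equation}\label{lens}
\alpha(y+h')+|t|-h_3\le x_3\le\beta(y).
\end{equation}

{\em The range $|\xi_3|\ge\delta$.}
Let $|h|\le\ep$. Integrate over $K(h)$ first in $x_3$, use \eqref{lens} over $P_\ep$, and substitute $y+h'$
for $y$ in the term from the lower boundary. We get
$$
2\pi i\lambda_3W(h)=e(\lambda\cdot(h-t))\int_{P_{2\ep}}e(-\lambda\cdot(y,\alpha))\,dy
-\int_{P_\ep}e(-\lambda\cdot(y,\beta))\,dy+{\cal R}(h).
$$
Here ${\cal R}(h)$ consists of three integrals of the type in Lemma \ref{lm:strip}, up to reflections and unimodular factors.
Two are over $P(h)\setminus P_\ep$, for the lower and upper boundaries of $K(h)$. The third is over
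$(P_\ep+h')\setminus P_{2\ep}$, for the lower boundary of $K$.

Let $\Delta=\sup_{|h|\le\ep}|{\cal R}(h)/\lambda_3|$. Then $\Delta/\ep^2$ is bounded.
By Lemma \ref{lm:strip}, for each $t$ and almost every $\xi$, it tends to $0$ along all sequences
$(t_n,\xi_n,\ep_n)\to(t,\xi,0)$.
Its upper limit along such sequences is thus an upper semicontinuous function of $(t,\xi)$ which vanishes $dm\,d\xi$-a.e.
Since $\ep^3\gamma\to dm\,d\xi$ in these variables, $\int\Delta^2d\gamma=o(\ep^4\ep^{-3})=o(\ep)$ over our range.

As $W(0)=0$, we have $W(h)=(e(\lambda\cdot h)-1)c+O(\Delta)$ with $c$ independent of $h$.
So $|W(h)|-|W(-h)|=O(\Delta)$.
Pairing $\theta$ with $-\theta$ and using the Cauchy--Schwarz inequality, we see that this range contributes
$o(\ep)$ to \eqref{goal}.

{\em The range $|\xi_3|<\delta$.}
For small $\ep$ its $\gamma$-measure is $O(A^2\delta\ep^{-3})$.
Let $L<1/(10\delta)$ be a positive integer and $r=2L\ep$.
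If $b$ is vertical and $|a|+|b|\le r$, then
\begin{equation}\label{cocycle}
W(a+b)=W(a)+e(\lambda\cdot a)W(b)+O(r^2).
\end{equation}
Indeed, by \eqref{lens}, $\one_{K(a+b)}-\one_{K(a)}$ is the translate by $-a$ of $\one_{K(b)}-\one_{K(0)}$,
except over a set of area $O(r)$, and the supports of both have vertical sections of length at most $2|b|$.

Let $|b|\le\ep$. Iterating \eqref{cocycle} gives $W(Lb)=\sum_{j<L}e(j\lambda\cdot b)W(b)+O(Lr^2)$,
and the sum of exponentials has modulus at least $L/2$.
Averaging \eqref{cocycle}, with $Lb$ for $b$, over $|a|\le L\ep$ bounds $|W(Lb)|^2$ by $O(r^4)$ plus a
constant times the mean of $|W|^2$ on the ball of radius $r$.
The $\gamma$-integral of this mean is $O(r)$. So $\Delta'=r^2+\sup_b|W(b)|$ satisfies
$$
\int\Delta'^2\,d\gamma\le C\ep\,(L^{-1}+L^4A^2\delta)
$$
over our range. By \eqref{cocycle}, $|W(a+b)|-|W(a-b)|=O(\Delta')$ for $|a|\le\ep$.
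Pairing $\theta$ with its reflection in $t^\perp$, we find that this range contributes at most
$C\ep(L^{-1}+L^4A^2\delta)^{1/2}$.

Letting $\ep\to0$, then $\delta\to0$, and then $L,A\to\infty$ proves \eqref{goal}.
\Qed

\head{Proof of Theorem \ref{th:contact} (continued).}
Let $X\subseteq\partial(K-K)$ be compact and $Y=\bigcup_{t\in X}K\cap(K+t)\subseteq\partial K$.
If $\psi$ is continuous and equals $1$ near $Y$, then
\begin{equation}\label{local}
\ip{u_{\ep\theta}}{g_z}=\ip{\psi u_{\ep\theta}}{g_z}\qquad(\mbox{$t$ near $X$, $\ep$ small}).
\end{equation}
Using \eqref{tight} and shrinking $\psi$ we obtain, for bounded $\theta,\theta'$,
$$
M_\theta(X)\le\int_Y|\theta\cdot\nu|\,d\sigma,\qquad
|M_\theta-M_{\theta'}|(X)\le C\Big(\sigma(Y)\int_Y|(\theta-\theta')\cdot\nu|\,d\sigma\Big)^{1/2}.
$$
If $K-K$ has two normals at $t$, then $K\cap(K+t)$ consists of singular points of $\partial K$, and these form a $\sigma$-null set.
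So $M_\theta$-almost every $t\in\partial(K-K)$ has a unique normal $\nu$, and $t\cdot\nu=w(\nu)$.
Let $N_\theta$ be the image of $M_\theta|_{\partial(K-K)}$ under $t\mapsto\nu$.
The first bound gives $N_\theta\le|\theta\cdot\nu|S_K$, and by the symmetry in \eqref{M}
$$
N_\theta\le|\theta\cdot\nu|\,S^*,\qquad S^*=\min(S_K,S_{-K}).
$$

Let $\Theta$ be compact with diameter at most $\delta$, and let $\nu_0\in\Theta$. The second bound, with
$\theta'=2(\theta\cdot\nu_0)\nu_0-\theta$, gives
$$
\int\!\!\int_{B(\Theta)}\theta\cdot t\,dM_\theta\,d\theta
=\int\!\!\int_{B(\Theta)}(\theta\cdot\nu_0)(t\cdot\nu_0)\,dM_\theta\,d\theta+O(\sqrt\delta\,S_K(\Theta)),
$$
where $\theta$ ranges over a ball centered at $0$.
Sum this over disjoint sets $\Theta$ which exhaust $S_K$, and let $\delta\to0$.
With \eqref{M} and Lemma \ref{lm:interior} we get
$$
\int|\theta|^2d\theta=\int\!\!\int(\theta\cdot\nu)\,w\,dN_\theta\,d\theta
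\le\int\!\!\int(\theta\cdot\nu)_+^2\,w\,dS^*d\theta=\frac16\int w\,dS^*\int|\theta|^2d\theta.
$$
But $S^*$ is even, so
$$
\frac16\int w\,dS^*=\frac13\int h_K\,dS^*\le\frac13\int h_K\,dS_K=|K|=1.
$$
Both inequalities are therefore equalities.
The second gives $S_K=S_{-K}$, so $K$ is centrally symmetric by Minkowski's uniqueness theorem.
The first gives $N_\theta=(\theta\cdot\nu)_+S_K$ for almost all $\theta$, and for all $\theta$ by continuity.

Finally, apply \eqref{local} with $X=B(\Theta)$ and $\psi$ decreasing to $\one_{F(\Theta)}$.
Then $\psi u_{\ep\theta}$ differs from $\pm f_\ep$ by an arbitrarily small multiple of $\sqrt\ep$ in $L^2$.
In case (a), $M_\theta(B(\Theta))=\|f_\ep\|^2/\ep$, which accounts for all the energy.
In case (b), $M_\theta(B(\Theta))=0$.
\Qed

From now on $K=-K$, and $\ep$ runs through the sequence of Theorem \ref{th:contact}.

\begin{lemma}\label{lm:flat}
Almost every point of $\partial K$ lies in a facet.
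\end{lemma}

\noindent{\bf Proof of Lemma \ref{lm:flat}.}
Suppose that the non-atomic part of $S_K$ is not zero. If it charges a great circle, let $E$ be the plane of
that circle; otherwise let $E=\RR^3$.
Let $Z$ be the set of $x$ for which $\nu(x)$ lies in $E$ and is not an atom. Then $\sigma(Z)>0$.

For fixed $t$, the surfaces $\partial K$ and $\partial K+t$ have the same tangent plane almost everywhere on their intersection.
If their outer normals are opposite at some point, the intersection lies in one face, which meets $Z$ in a null set.
Therefore $\nu(x)\cdot t=0$ for almost all $x\in Z\cap(\partial K+t)$. This has two consequences.
The first is
\begin{equation}\label{null}
\sigma(Z\cap(Z+u))=0\qquad(u\notin E^\perp).
\end{equation}
The second is that for almost all $x\in Z$, and almost all $t$ with respect to both $m$ and $\gamma_E$,
\begin{equation}\label{outside}
g(x+v-t)\to\one_{\inte K}(x-t)\qquad(v\to0,\ v\cdot\nu(x)>0).
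\end{equation}
Let $D(x,\rho)$ denote a ball, and put $\eta_\rho(x)=1-m\{t:D(x,\rho)\subseteq K+t\}$.
By \eqref{m} and \eqref{outside}, $\eta_\rho\downarrow0$ almost everywhere on $Z$ as $\rho\to0$.

Apply Egorov's theorem to the conditional expectations of $\eta_\rho$ given $\nu$.
We get a compact set $\Theta^*\subseteq\nu(Z)$ of positive measure such that
the mean of $\eta_\rho$ over $F(\Theta)$ tends to $0$ uniformly for $\Theta\subseteq\Theta^*$.
If $E$ is a plane, then $Z$ lies on a cylinder. In that case we may also assume, by Lusin's theorem, that
the $F(\nu)$, $\nu\in\Theta^*$, are non-degenerate segments orthogonal to $E$ which vary continuously,
and that \eqref{outside} holds at almost every point of each.
Fix $\nu_0$ in the support of $S_K|_{\Theta^*}$. The face $I=F(\nu_0)$ is a point or a segment.

We choose in turn small numbers $\rho_0,\rho,\delta$, then a small compact neighborhood $\Theta$ of $\nu_0$ in $\Theta^*$,
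and then let $\ep\to0$.
Let $f$ be the indicator of $F(\Theta)+[0,\ep\nu_0]$, normalized in $L^2$. It is supported within $\delta$ of $I$.
Let $T\subseteq\inte(2K)$ be the compact set of $t$ for which $K+t$ contains a ball of radius $\rho_0$ centered on $I$.
By Theorem \ref{th:contact}(a), the energy of $f$ for $t$ near $T$ tends to $0$.
We shall bound it from below.

Take smooth partitions of unity at scale $\delta$: $(\phi_l)$ in the coordinate along a line containing $I$,
and $(\chi_a)$ in $t$. Keep only those $\chi_a$ whose support meets $T$.
Each piece $\phi_lf$ is supported in a ball $D(x_l,C\delta)$ with $x_l\in I$.
Let $\Psi_a$ be the sum of those $\phi_l$ whose ball lies in $K+t$ for all $t\in\supp\chi_a$.
Any other piece which meets such a $K+t$ lies within $O(\delta)$ of $\partial K+t$.
There are $O(1/\rho_0)$ of these, since our line passes through the center of a ball of radius $\rho_0/2$ in $K+t$.

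Let $\omega$ be smooth, $0\le\omega\le1$, with $\omega(x)=1$ if $D(x,\rho/2)\subseteq K$ and $\omega(x)=0$ unless
$D(x,\rho/4)\subseteq K$. For $t\in\supp\chi_a$ we then have
$$
|\ip{f}{g_z}-\ft{\Psi_af}(\lambda)|^2\le\frac C{\rho_0}\sum_l(1-\omega(x_l-t))\,|\ip{\phi_lf}{g_z}|^2.
$$
By \eqref{tight} and \eqref{plancherel}, the $\gamma$-integral of the $l$-th summand is
$$
\|\phi_lf\|^2-\int\omega(x_l-t)|\ft{\phi_lf}|^2d\gamma
\le\|\phi_lf\|^2\Big(1-\int\omega(x_l-t)\,dm+\int_{0<|u|\le 2C\delta}|\ft\omega(\tau)|\,d\ft\gamma\Big).
$$
The last integral tends to $0$ with $\delta$, and $1-\int\omega(x_l-t)\,dm\le\eta_\rho$ on $D(x_l,C\delta)$.
So, once $\rho_0$ is fixed, the total error $\sum_a\int\chi_a|\ip{f}{g_z}-\ft{\Psi_af}|^2d\gamma$ is as small as we like.
It remains to bound $\sum_a\int\chi_a|\ft{\Psi_af}|^2d\gamma$ below by a positive number depending only on $\rho_0$.

By \eqref{null}, $\ip{(\Psi_af)^u}{\Psi_af}\to0$ as $\ep\to0$ for $u\notin E^\perp$.
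So \eqref{plancherel} lets us replace $\gamma$ by $\gamma_E$ in this sum.
If $E=\RR^3$ the sum becomes $\sum_a\|\Psi_af\|^2\int\chi_a\,dm$.
In the limit this is at least the mean of $1-\eta_{2\rho_0}$ over $F(\Theta)$, with the weight $\nu_0\cdot\nu$,
and so it exceeds $1/2$.

If $E$ is a plane, write $\gamma_E$ as Lebesgue measure on $E$ times a measure $\gamma''$ in $t$ and
the remaining frequency $r\in E^\perp$.
By Plancherel's theorem in $E$ and Fatou's lemma, the lower limit of our sum is at least
$$
|I|^{-1}\int_{t\in T}|\ft{\one_{I\cap(K+t)}}(r)|^2\,d\gamma'',
$$
where the transform is one-dimensional.
Tightness of $\gamma_E$ gives $\int|\ft{\one_{I\cap(K+t-v)}}|^2d\gamma''=|I|$ for almost all $v\in E$.
The integrand is $O((1+r^2)^{-1})$, so \eqref{outside} yields $\int|\ft{\one_{I\cap\inte(K+t)}}|^2d\gamma''=|I|$.
Thus the displayed quantity exceeds $1/2$ for small $\rho_0$.
In both cases we have a contradiction.
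\Qed

We turn to the facets. Given one, choose coordinates $x=(x',x_3)$ with its normal $\nu$ vertical, and put $w=w(\nu)$.
Let $K_y\subseteq\RR^2$ be the section of $K$ at height $y$. We identify the facet with $F=K_{w/2}$, so that $K_{-w/2}=-F$.
For planar sets write
$$
[X,Y]_z=\int_{X\cap(Y+t')}e(-\lambda'\cdot x')\,dx'=\ip{\one_X}{(\one_Y)_{z'}},\qquad z'=(t',\lambda').
$$
If $d\mu(t,\lambda')\,d\lambda_3$ is tight, Plancherel's theorem in $x_3$ gives, for almost all $y$,
\begin{equation}\label{bessel}
\int|\ip{\varphi}{(\one_{K_{y-t_3}})_{z'}}|^2\,d\mu\le\|\varphi\|^2\qquad(\varphi\in L^2(\RR^2)).
\end{equation}
By Fatou's lemma this holds for every $y$ if we omit one of the two sets $t_3=y\pm w/2$.

We use \eqref{bessel} for two kinds of measure. One is $\gamma'$, defined by $d\gamma_{\RR\nu}=d\gamma'\,d\lambda_3$.
The other is $\mu_s$, for $s\in\Lambda$, obtained in the same way by averaging the counting measure of $\Lambda-s$
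along $\lambda_3$. It exists almost surely by Birkhoff's theorem, and
$\gamma'={\mathbb E}\sum_{s\in\Lambda\cap[0,1)^6}\mu_s$.

\begin{lemma}\label{lm:layers}
For $\mu=\gamma'$, and almost surely for all $\mu=\mu_s$,
\begin{equation}\label{full}
\int_{t_3=w}|[F,-F]_z|^2\,d\mu=|F|,\qquad\int_{t_3=0}|[F,F]_z|^2\,d\mu=|F|.
\end{equation}
Almost surely, also,
\begin{equation}\label{nocross}
[F,K_{w/2-t_3}]_z=0\qquad(z\in\Lambda-\Lambda,\ 0<t_3<w).
\end{equation}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lm:layers}.}
By \eqref{bessel} both integrals are always at most $|F|$. So for \eqref{full} we need only the lower bounds for $\gamma'$.

Let $f_l$ be the indicator of $F\times(w/2+[l\ep,(l+1)\ep])$. Fix $L$ and $\delta$, and let $0\le l<L$.
By Theorem \ref{th:contact}(a), $f_l$ has energy $\ep|F|-o(\ep)$ on the set $|t_3-w|\le\eta$, to which we now restrict.
We write $o_\eta(1)$ for quantities whose upper limit as $\ep\to0$ tends to $0$ with $\eta$.

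We first show that little of this energy has large $\lambda'$. Put $k=g-g^{L\ep\nu}$. Then
$|\ip{f_l}{g_z}-\ip{f_l}{k_z}|=|\ip{f_{l-L}}{g_z}|$, whose squared norm is $o_\eta(1)\ep$ by Theorem \ref{th:contact}(b).
In $\ip{f_l}{k_z}$ we may multiply $k$ by $\psi((x_3+w/2)/\eta)$, where $\psi\in C_c^\infty$ equals $1$ on $[-2,2]$.
The new $k$ is admissible with an absolute constant, and is within $o_\eta(1)\sqrt\ep$ of the indicator of
$(-F)\times(-w/2+[0,L\ep])$.
Next, multiply a vertical translate of $g$ by a smooth cutoff in $x_3$ at scale $\ep$.
This gives a function $\tilde f$, admissible with a constant depending only on $\delta$, with
$\|f_l-\tilde f\|^2\le\delta\ep$. It is within $o(\sqrt\ep)$ of $\one_F(x')$ times a function of $x_3$.
Apply \eqref{tail} to $\tilde f$ and $k$, with a mollifier in $x'$ alone.
We find $A=A(L,\delta)$ such that the energy of $f_l$ on $|\lambda'|>A$ is at most $(C\delta+o_\eta(1))\ep$.

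The function $y\mapsto[F,K_{y-t_3}]_z$ vanishes for $y<t_3-w/2$.
On the next interval of length $2\eta$ it differs from $[F,-F]_z$ by a function of size and variation $o_\eta(1)$,
since its variation is at most the area of the corresponding zone of $\partial K$. Hence
$$
|\ip{f_l}{g_z}|\le|[F,-F]_z|\,|\ft{\one_{[0,\ep]}}(\lambda_3)|+o_\eta(1)\min(\ep,|\lambda_3|^{-1})
$$
for all $l$ but at most one, which depends on $z$. For that $l$ the bound holds with
$\min(\ep,|\lambda_3|^{-1})$ in place of $|\ft{\one_{[0,\ep]}}|$.
The squares of these two functions have integrals $4\ep$ and $\ep$.
Square, average over $l$, integrate over $|\lambda'|\le A$, and let $\ep\to0$ and then $\eta\to0$. We get
$$
|F|-C\delta\le(1+4/L)\int_{t_3=w}|[F,-F]_z|^2\,d\gamma',
$$
which proves the first identity.

The restriction of $\gamma'$ to $t_3\in w\ZZ$ is positive definite (multiply by narrow periodic tent functions).
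So its slices $\gamma'_0,\gamma'_w$, as measures on $\RR^4$, satisfy $|\ft{\gamma'_w}|\le\ft{\gamma'_0}$.
For test functions $a,b$, the symplectic Fourier transform of $|\ip{a}{b_{z'}}|^2$ is
$\ip{a}{a_{z'}}\overline{\ip{b}{b_{z'}}}$ (Sussman's identity). The Cauchy--Schwarz inequality on the Fourier side gives
$$
\int|\ip{a}{b_{z'}}|^2d\gamma'_w\le\|\ip{a}{a_{z'}}\|_{L^2(\gamma'_0)}\,\|\ip{b}{b_{z'}}\|_{L^2(\gamma'_0)}.
$$
Take for $a,b$ mollifications of $\one_F,\one_{-F}$. By \eqref{bessel} and the symmetry of $\gamma_0'$,
both factors on the right converge to $\|[F,F]_z\|_{L^2(\gamma'_0)}$.
So the first identity and Fatou's lemma imply the second.

Finally, let $O$ be the open set where $0<t_3<w$ and $[F,K_{w/2-t_3}]_z\ne0$.
The first identity exhausts \eqref{bessel} for $y=w/2$ and $\varphi=\one_F$, so $\gamma_{\RR\nu}(O)=0$.
If \eqref{nocross} failed with positive probability, there would be compact boxes $Q_1,Q_2$ with $Q_2-Q_1\subseteq O$
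whose counts $n_i=\#(\Lambda\cap Q_i)$ have ${\mathbb E}\,n_1n_2>0$.
Their ergodic averages along $\lambda_3$ are almost surely positive where $n_i>0$,
so the product of these averages has positive expectation. This would give $\gamma_{\RR\nu}(O)>0$.
\Qed

The {\em layer} of $s\in\Lambda$ will mean the set $t_3=0$ with the measure $\mu_s$.
By \eqref{bessel} and \eqref{full}, the quadratic form
$\int_{t_3=0}|\ip{\varphi}{(\one_{-F})_{z'}}|^2d\mu_s$ has norm $1$, attained at $\one_{-F}$.
It is therefore at least $|\ip{\varphi}{\one_{-F}}|^2/|F|$.
Also, the substitution $x'\mapsto t'+v-x'$ shows that $|[F+v,K_y]_z|=|[v-K_y,-F]_z|$ for all $z$.
Together these facts say the following. Let $s=(t,\lambda)$, and let $\varphi$ be $e(\zeta\cdot x)$ on any translate
$F^*\subseteq\RR^3$ of the facet. Then the layer of $s$ contributes to \eqref{bessel} at least
\begin{equation}\label{capture}
\frac1{|F|}\Big|\int_{F^*\cap(K+t)}e((\zeta-\lambda)\cdot x)\,dx\Big|^2 .
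\end{equation}

\head{Proof of Theorem \ref{th:polytope} (continued).}
By Lemma \ref{lm:flat} it remains to show that there are finitely many facets.
Otherwise there are distinct facets $F_j$, with normals $\nu_j\to\nu_\infty$, $\nu_j\neq\nu_\infty$,
which converge to a point or segment $I$.
Let $\ell$ be a unit vector along $I$, or $\ell=0$ for a point.
We can arrange for one of the following to hold:
\begin{itemize}
\item[(i)] $I$ is a point;
\item[(ii)] $\nu_j\cdot\ell\ne0$ for all $j$;
\item[(iii)] all $F_j$ contain segments parallel to $\ell$ of a fixed positive length.
\end{itemize}
Indeed, suppose that no sequence satisfies (i) or (ii), and let $x$ be the midpoint of a limit segment $I$.
A face containing $x$ contains $I$.
Any limit segment $I'\ni x$ is parallel to $I$, for otherwise both would lie in the relative boundary of one facet,
which is impossible as $x$ is interior to $I$.
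It follows that all facets meeting some ball around $x$ are parallel to $\ell$.
By Lemma \ref{lm:flat}, $K$ agrees with a cylinder in that ball, and (iii) holds.

Fix a spectrum $\Lambda$ for which \eqref{full} holds for all facets and all $s$, and translate it so that $0\in\Lambda$.
We claim that there is $c>0$ such that, for $(t,\lambda),(\tilde t,\tilde\lambda)\in\Lambda$,
\begin{equation}\label{levels}
|t-\tilde t|\le c,\quad|(\lambda-\tilde\lambda)\cdot\ell|\le c\quad\Longrightarrow\quad(t-\tilde t)\cdot\nu_\infty=0.
\end{equation}
Note that $I_0=(I-I)/2\subseteq K$, and take translates $F_j^*\to I_0+t$.
The length of the sections of $F_j$ orthogonal to $\ell$ is concave, so only a small proportion of $F_j$ is near the ends of $I$.
Hence, for small $c$ and large $j$, at least $99\%$ of $F_j^*$ lies in the interiors of both $K+t$ and $K+\tilde t$,
and $e((\lambda-\tilde\lambda)\cdot x)$ varies by at most $1/100$ on $F^*_j$.
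By \eqref{capture} with $\zeta=\lambda$, the layers of the two points each contribute more than $|F_j|/2$ to \eqref{bessel}.
So they are the same layer, that is, $(t-\tilde t)\cdot\nu_j=0$. Letting $j\to\infty$ proves \eqref{levels}.

Now work in the coordinates of $F=F_j$, with $\mu=\mu_0$, and let $\|\lambda'\|_j=\max_{x\in F-F}\lambda'\cdot x$.
For a large absolute constant $A$, the range $\|\lambda'\|_j\ge A$ carries at most $|F|/4$ of the first integral in \eqref{full}.
To see this, put $F$ in John's position and argue as for \eqref{tail}.
The needed bounds come from \eqref{bessel} and from the identity
$|\ip{a}{\check b_{z'}}|=|\ip{b}{\check a_{z'}}|$ for real $a,b$, where $\check a(x)=a(-x)$.

The integrand in question is at most $|F|^2$, and it vanishes unless $t$ is in the relative interior of $2F_j$.
So some small open neighborhood $O_j$ of a compact part of this relative interior has
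\begin{equation}\label{many}
\mu\{t\in O_j,\ \|\lambda'\|_j<A\}\ge1/(2|F_j|).
\end{equation}
The values of $t\cdot\nu_\infty$ on $O_j$ lie in a compact interval below $w(\nu_\infty)$, and these intervals tend to $w(\nu_\infty)$.
Passing to a subsequence we make them disjoint.
Let $G_j=\{\lambda\cdot\ell:(t,\lambda)\in\Lambda,\ t\in O_j\}$.
By \eqref{levels} there is $N_0$ such that no unit interval meets more than $N_0$ of the $G_j$.

In cases (i) and (iii), \eqref{many} shows that all $G_j$ meet a fixed bounded interval, a contradiction.
In case (ii), cover $\{\|\lambda'\|_j<A\}$ by $O(1/|F_j|)$ open unit squares.
Over each of them $\lambda\cdot\ell$ equals $\lambda_3(\nu_j\cdot\ell)$, up to a constant and an error at most $1$.
As $\Lambda$ is separated, each square contributes to \eqref{many} at most a fixed multiple of the lower density
of $G_j+[-2,2]$ in $\RR$.
These lower densities are thus bounded below, which again contradicts the bounded overlap of the $G_j$.
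\Qed

\head{Proof of Theorem \ref{th:tile}.}
A convex tile tiles with a lattice $T$ \cite{McM}, and so has the Gabor spectrum $T\times T^*$.
For the converse we know that $K$ is a symmetric polytope.

\begin{lemma}\label{lm:symmetric}
Every facet $F$ of $K$ is centrally symmetric.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lm:symmetric}.}
Choose $\Lambda$ satisfying \eqref{nocross} and recurrent under frequency translations along $\nu$ and along
each edge normal of $F$; almost every $\Lambda$ will do.
Recurrence persists in a product with a rotation of a torus \cite[Theorem 1.4]{F}.
So, given such a direction $n$, a point $s\in\Lambda$ and finitely many reals $a$, there are $r\to\infty$ with
$e(ra)\to1$ and points $s+(0,rn)+o(1)$ in $\Lambda$.

We first show that
\begin{equation}\label{phase}
e(-\lambda_3w)[F,F]_z=e(-\lambda'\cdot t')\,\overline{[F,F]_z}\qquad(z\in\Lambda-\Lambda,\ t_3=0).
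\end{equation}
We may assume $[F,F]_z\ne0$. Take $\tilde z=z+(0,r\nu)+o(1)\in\Lambda-\Lambda$ with $e(rw)\to1$.
Eventually $\tilde t_3=0$, by \eqref{nocross} applied to $\pm\tilde z$. The divergence theorem gives
$$
0=2\pi i\tilde\lambda_3V(\tilde z)=e(\tilde\lambda_3w/2)[-F,-F]_{\tilde z}-e(-\tilde\lambda_3w/2)[F,F]_{\tilde z}+O(1/r).
$$
Since $[-F,-F]_z$ is the right side of \eqref{phase}, the claim follows.

Let $n$ be an edge normal of $F$ and $a_-<a_+$ the extreme values of $n\cdot x'$ on $F$.
Let $p_\pm\ge0$ be the lengths of the sets where they are attained, and suppose that $p_+\ne p_-$.
Consider any sequence $z=(0,rn)+o(1)$ in $\Lambda-\Lambda$ with $r\to\infty$ and $e(ra_\pm)\to1$.

If polygons $Q\to F$ have their edge directions in a fixed finite set, then
$$
2\pi ir\,\ft{\one_Q}(\lambda')=p_-e(-rb_-)-p_+e(-rb_+)+o(1),
$$
where $b_\pm$ are the extreme values of $n\cdot x'$ on $Q$. This stays away from $0$.
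So \eqref{nocross}, applied to $\pm z$, forces $t_3=0$ eventually.
Now take $Q=F\cap(F+t')$ and put $\zeta=e(-r\,t\cdot n)$.
The right side is then $p_-\zeta-p_+$ or $p_--p_+\zeta$, up to $o(1)$, according to the sign of $t\cdot n$.
In both cases \eqref{phase} becomes $(p_--p_+)(1+\zeta)=o(1)$. Thus every such sequence has
$$
e(r\,t\cdot n)\to-1.
$$

Take such a sequence with $s,s+z\in\Lambda$. Starting from each $s+z$, choose a further difference
$\tilde z=(0,\tilde rn)+o(1)$ of the same kind, so that also $e(\tilde r\,t\cdot n)\to1$ and $r|\tilde t|\to0$.
Then $z+\tilde z$ is again such a sequence, but $e((r+\tilde r)(t+\tilde t)\cdot n)\to(-1)^2=1$.
This contradiction shows that $p_+=p_-$ for all $n$, so $F$ is symmetric.
\Qed

We shall use the following theorem of Kolountzakis, Lev and Matolcsi \cite[Theorem 1.4]{KLM}:
if $K$ is a convex body and $\one_K*\kappa=1-\one_K$ a.e.\ for a positive locally finite measure $\kappa$,
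then $K$ tiles by translations.
The next lemma is needed in the plane too, where tightness, $m$, $\gamma'$ and \eqref{bessel} have the same meaning.

\begin{lemma}\label{lm:fit}
Let $K$ be a $0$-symmetric polytope of volume $1$ in $\RR^2$ or $\RR^3$, and $\gamma$ a symmetric, positive definite,
tight measure for $K$. Let $F$ be a centrally symmetric facet for which $\gamma'$ satisfies the second identity in \eqref{full}.
If a translate of $F$ lies in $\inte K$, then $K$ tiles by translations.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lm:fit}.}
Define an operator ${\cal A}$ by $\ip{{\cal A}\varphi}{\varphi}=\int|\ip{\varphi}{(\one_F)_{z'}}|^2d\gamma'_0$.
By \eqref{bessel} and \eqref{full}, $0\le{\cal A}\le1$ and ${\cal A}\one_F=\one_F$.
Let $G\supseteq F$ be a translate of a section $K_y$. By the symmetry of $\gamma'_0$ and \eqref{bessel},
$$
|F|+\ip{{\cal A}\one_{G\setminus F}}{\one_{G\setminus F}}=\ip{{\cal A}\one_G}{\one_G}=\int|[F,G]_z|^2\,d\gamma'_0\le|F|.
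$$
Therefore
\begin{equation}\label{constant}
[G,F]_z=[F,F]_z\qquad(z\in\supp\gamma'_0).
\end{equation}
By hypothesis and convexity there are such $G$, arbitrarily close to $F$, with $F\subseteq\inte G$.
Small translates of them satisfy \eqref{constant} as well.

We claim that $[F,F]_z=0$ if $z\in\supp\gamma'_0$ and $t\ne0$.
We may assume that $Q=F\cap(F+t)$ has interior points.
If $F$ is a segment this is impossible, since translating $G$ moves exactly one endpoint of $G\cap(F+t)$,
contrary to \eqref{constant}.
If $F$ is a polygon, let $t$ point along the positive $x_1$-axis and write
$Q=\{\alpha(x_2)\le x_1\le\beta(x_2),\ x_2\in J\}$.
Differentiating \eqref{constant} under translations of $G$ shows that the vector $\int e(-\lambda'\cdot x')\,dx'$,
taken along the arc $\partial G\cap(F+t)$, vanishes.
As $G\to F$ this arc tends to the graph of $\beta$. Hence
$$
\int_Je(-\lambda_1\beta-\lambda_2x_2)\,dx_2=\int_Je(-\lambda_1\beta-\lambda_2x_2)\,\beta'\,dx_2=0.
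$$
Using $-z$ we get the same for $\alpha$.
If $\lambda_1\ne0$, integration in $x_1$ gives $[F,F]_z=0$.
If $\lambda_1=0$, then $\lambda_2\ne0$ and $e(-\lambda_2x_2)$ takes equal values at the ends of $J$.
So does $\beta-\alpha$, because $Q$ is centrally symmetric.
Integration by parts then gives $[F,F]_z=\int_J(\beta-\alpha)e(-\lambda_2x_2)\,dx_2=0$, and the claim is proved.

Let $\varrho$ be the restriction of $\gamma'$ to $t=0$. It is a positive definite measure in $\lambda'$,
and by the claim $\int|\ft{\one_F}|^2d\varrho=|F|$.
By \eqref{bessel}, $\int|\ft\varphi|^2d\varrho\le\|\varphi\|^2$ on $L^2(G)$.
So $\one_F$ is an extremal function, which means that $\ft\varrho*\one_F=\one_F$ a.e.\ on $G$.
Since $\ft\varrho\ge0$ and $F\subseteq\inte G$, the measure $\ft\varrho$ gives no mass to the set of $u\ne0$ for which
$F+u$ meets $\inte F$. Consequently $\ft\varrho(\{0\})=1$.
Thus $\varrho$ has mean density $1$, and $m(\{0\})\ge1$.
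By \eqref{m}, the quoted theorem applies with $\kappa=m-\delta_0$.
\Qed

\head{Proof of Theorem \ref{th:tile} (continued).}
A polytope with centrally symmetric two-dimensional faces is a sum of segments \cite[\S3.5]{S}.
So by Lemma \ref{lm:symmetric}, $K$ is a sum of pairwise non-parallel segments, and any two of them are parallel to a facet $F$.
If the segments not parallel to $F$ span $\RR^3$, then $K$ contains the sum of $F$ and a parallelepiped,
and Lemma \ref{lm:fit} shows that $K$ tiles.

Otherwise regard the segments as points of the projective plane.
Off any line through two of them the remaining ones are collinear, so they all lie on two lines.
Suppose that neither line contains all of them but one. Then there are points $a,a'$ on the first line only and $b,b'$ on the second only.
The lines $ab$ and $a'b'$ must contain all the points, so there are just these four.
Then $K$ is a rhombic dodecahedron, the sum of four segments in general position, and it tiles \cite{McM}.

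In the remaining case $K$ is a prism. After a linear change of variables, $K=P\times[-1/2,1/2]$ for a symmetric polygon $P$ of area $1$.
If $P$ is a parallelogram we are done. If not, each edge of $P$ has a translate in $\inte P$.
Let $V_1$ be the function $V$ of the interval $[-1/2,1/2]$.
Multiply $\gamma$ by $|V_1|^2$ in the two variables of the axis, and integrate these variables out.
The resulting measure on $\RR^4$ is symmetric, and it is positive definite because $|V_1|^2$ is.
It is tight for $P$, by \eqref{tight} applied to $\varphi\otimes\one_{[-1/2,1/2]}$.
Since $|V_1(t,\lambda)|^2\le C/(1+\lambda^2)$, with $t$ bounded on its support, this operation commutes with averaging
along an edge normal of $P$.
So \eqref{full} for a side facet of $K$ gives \eqref{full} for the corresponding edge of $P$.
By Lemma \ref{lm:fit}, $P$ tiles the plane, and hence $K$ tiles $\RR^3$.
\Qed

\end{document}
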